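\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,stmaryrd,shuffle}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\graft}{\triangleright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\jb}[2]{\llbracket #1,#2\rrbracket}

\title{Substitution in Lie--Butcher series for arbitrary connections, and its converse}
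\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the bialgebraic description of substitution from Lie--Butcher series to series on a manifold with an arbitrary affine connection. The series are indexed by planar forests with torsion vertices, and they may contain aromas. Substitution is given by an explicit coaction with non-negative integer coefficients. Without aromas this coaction is a cointeraction, which restricts to the one of Rahm when the connection is flat with parallel torsion. We then prove a converse: every modification of vector fields that respects affine maps is, to all orders, one of these aroma-free substitutions. In particular, Lie--Butcher series are exactly the Taylor series of affine equivariant maps on Lie groups. Neither locality nor continuity has to be assumed.
\end{abstract}

\tableofcontents

\section{Introduction}
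\label{sec:intro}

A $B$-series expands a numerical method on a Euclidean space in terms of non-planar rooted trees. Two operations on such series are fundamental. Composition corresponds to applying one method after another. Substitution corresponds to applying a method to a vector field which is itself a series, and it underlies backward error analysis \cite{CHV}. Calaque, Ebrahimi-Fard and Manchon \cite{CEM} showed that the two operations are governed by a pair of cointeracting bialgebras.

On Lie groups the corresponding expansions are Lie--Butcher series (LB-series), which are indexed by ordered forests of planar trees. Their composition is governed by the Hopf algebra $\HH_N$ of Munthe-Kaas and Wright \cite{MKW}. For their substitution, Lundervold and Munthe-Kaas \cite{LMK} found a recursion, and Fl{\o}ystad and Munthe-Kaas \cite{FMK} proved that a bialgebra exists. Rahm \cite{Rahm} constructed this bialgebra from the post-Lie operad, showed that it cointeracts with $\HH_N$, and proved that the coaction computes substitution:
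\begin{align}\label{eq:rahm}
LB(LB(a,\alpha),\beta)=LB(a,\hat\alpha\star\beta),\qquad \alpha\text{ logarithmic}.
\end{align}

Formula \eqref{eq:rahm} has two limitations. First, it is a statement about post-Lie algebras, and thus about flat connections with parallel torsion. It fails for the Levi-Civita connection of the round sphere (Example \ref{ex:sphere}). The algebra of a general connection has been studied by Gavrilov \cite{Gavrilov}, Markl \cite{Markl} and Al-Kaabi et al.~\cite{AEMM}, and that of symmetric spaces by Munthe-Kaas and Stava \cite{MKS}. Aromas, that is, scalar factors such as $\operatorname{div}f$, have a substitution law in the Euclidean case \cite{Bogfjellmo,BL}, and planar aromatic trees were recently introduced in \cite{Rahm26,BMV}. We know of no combinatorial substitution law for general connections or for planar aromas. Second, \eqref{eq:rahm} presupposes that the modified vector field and the method are LB-series. In the Euclidean case, McLachlan, Modin, Munthe-Kaas and Verdier \cite{MMMV} proved that a smooth map of vector fields has a $B$-series if and only if it respects all affine maps; see \cite{MKV,LaMK} for aromatic and exotic versions. We know of no such theorem for LB-series.

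Here we remove both limitations. Theorem \ref{thm:sub} states that
\begin{align*}
S(S(f,\alpha),\beta)=S(f,\alpha\star\beta)
\end{align*}
on every manifold with an affine connection, where $S$ denotes a series over planar aromatic forests with a second type of vertex for the torsion. The product $\star$ comes from a coaction, which Theorem \ref{thm:formula} expresses as a sum over contractions. Without aromas, each geometry (general, torsion-free, symmetric, and so on) selects a pair of cointeracting sub-bialgebras, and Lie groups select Rahm's pair. Theorem \ref{thm:converse} is the converse: a map $f\mapsto\Phi(f)$ that respects affine maps has a unique aroma-free series as its Taylor expansion. Thus the substitution law holds for all equivariant modifications and methods, and the characters of our bialgebras classify them to all orders. For Lie groups and for six classical geometries, equivariance is the only hypothesis. For other geometries we assume continuity in the connection, and we show by an example that this cannot always be omitted. All expansions are formal or asymptotic; convergence is not addressed.

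The invariant theory used in \cite{MMMV} plays no role in our proof of the converse. We instead let a product of copies of the manifold degenerate to a bundle of jets, and compare this bundle with a single nilpotent group built from the free algebra.

\medskip

The paper is arranged as follows. Section \ref{sec:prelim} collects the geometric background. Section \ref{sec:operad} defines insertion of planar trees with torsion vertices, and section \ref{sec:coint} dualizes it to a cointeraction. The substitution theorem is proved in section \ref{sec:sub} and its converse in section \ref{sec:converse}. Section \ref{sec:contr} gives the combinatorial formula for the coaction.

\section{Preliminaries}
\label{sec:prelim}

We work over $\R$. Manifolds, maps and vector fields are smooth. Duals of graded spaces are graded duals, and a hat denotes the graded completion.

\subsection{Connections and affine maps}

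Let $M$ be a manifold with an affine connection $\nabla$, torsion $T$ and curvature $R$. On the space $\X(M)$ of vector fields we write $X\graft Y=\nabla_XY$, we write $\jb{X}{Y}$ for the Jacobi bracket, and we put
\begin{align}\label{eq:B}
B(X,Y)=-T(X,Y)=\jb{X}{Y}-X\graft Y+Y\graft X.
\end{align}
For a tensor field $K$ we let $\nabla^kK=\nabla(\nabla^{k-1}K)$, the new argument being written first.

A map $\varphi:M\to M'$ is \emph{affine} if $\nabla(d\varphi)=0$. It \emph{relates} $X$ to $X'$ if $d\varphi(X)=X'\circ\varphi$. An affine map that relates $X,Y$ to $X',Y'$ also relates $X\graft Y$ to $X'\graft Y'$. Conversely, $\nabla(d\varphi)$ is a tensor. Hence $\varphi$ is affine if it relates a frame $(E_i)$ to fields $(E_i')$ and each $E_i\graft E_j$ to $E_i'\graft E_j'$.

Unless another connection is specified, a Lie group carries the connection for which left-invariant fields are parallel. Then $R=0$, $\nabla T=0$, and $B$ is the bracket of the Lie algebra. The maps $g\mapsto c\,\psi(g)$, with $\psi$ a homomorphism, are affine, and every affine map from a connected Lie group to a Lie group has this form.

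Besides Ado's theorem, we use two classical results.
\begin{itemize}
\item[(K)] Let $M$ and $M'$ have parallel torsion and curvature. A linear isomorphism $T_pM\to T_{p'}M'$ that preserves $T$ and $R$ is the differential of a local affine isomorphism. It is the differential of a global one if $M$ and $M'$ are connected, simply connected and geodesically complete \cite[Ch.~VI, \S7]{KN}.
\item[(P)] Let $\theta$ be a morphism from the Lie algebra of a connected, simply connected Lie group $G$ to $\X(M)$, with every $\theta(a)$ complete. For each $p\in M$ there is a map $\varphi:G\to M$ with $\varphi(e)=p$ that relates each left-invariant field $a$ to $\theta(a)$ \cite{Palais}.
\end{itemize}

\subsection{Geometries and their free algebras}

A \emph{framed Lie algebra} \cite{Gavrilov} is a Lie algebra with a further bilinear product $\graft$, subject to no compatibility. The basic example is $\X(M)$. In any framed Lie algebra we define $B$ by \eqref{eq:B}. The tensors $T$, $R$ and their covariant derivatives are multilinear expressions in the two operations.

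\begin{definition}
Fix a set of multilinear expressions in $\graft$ and $\jb{\cdot}{\cdot}$, each with at least two arguments and each defining a tensor on every manifold with connection. The class $\C$ of all $(M,\nabla)$ on which they vanish is a \emph{geometry}. We denote by $\A=\bigoplus_{n\geq1}\A_n$ the free framed Lie algebra on one generator $\bullet$ in which they vanish identically, and by $U(\A)$ the enveloping algebra of $(\A,\jb{\cdot}{\cdot})$. The six \emph{classical geometries} are:
\begin{center}
\begin{tabular}{llll}
general: & no condition; & locally Lie group: & $R=0,\ \nabla T=0$;\\
torsion-free: & $T=0$; & locally symmetric: & $T=0,\ \nabla R=0$;\\
flat: & $R=0$; & locally Euclidean: & $R=0,\ T=0$.
\end{tabular}
\end{center}
\end{definition}

A geometry is closed under open subsets and products. It contains every $\R^d$, because the defining tensors vanish on constant fields. For $M\in\C$ and $f\in\X(M)$, let $F_f:\A\to\X(M)$ be the morphism with $F_f(\bullet)=f$. It extends to an algebra morphism from $U(\A)$ to differential operators.

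Let $\A^{(N)}=\A/\bigoplus_{n>N}\A_n$, and let $G_N$ be the connected, simply connected Lie group with Lie algebra $(\A^{(N)},\jb{\cdot}{\cdot})$. We equip $G_N$ with the connection given on left-invariant fields by $\nabla_ab=a\graft b$.

\begin{lemma}\label{lem:model}
The manifold $G_N$ belongs to $\C$ and is geodesically complete. For the left-invariant field $f=\bullet$ on $G_N$, the map $F_f$ is injective on the elements of $U(\A)$ of degree at most $N$.
\end{lemma}

\begin{proof}
The defining tensors vanish on left-invariant fields, hence identically. The left-trivialized velocity of a geodesic satisfies $\dot v=-v\graft v$. The degree $n$ part of the right side only involves parts of lower degree. So $v$ is polynomial in time, and the geodesic exists for all time. Finally, $U(\A^{(N)})$ is the algebra of left-invariant differential operators, and it agrees with $U(\A)$ up to degree $N$.
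\end{proof}

For general connections, a multilinear form of the injectivity is due to Markl \cite{Markl}.

\subsection{LB-series and cointeraction}
\label{ssec:LB}

For the geometry of locally Lie groups, $\A$ is the free post-Lie algebra, with Lie bracket $B$. It is the free Lie algebra on planar rooted trees. Moreover $U(\A)$ is the space $\mathcal{OF}$ of ordered forests with the Grossman--Larson product, and its dual is $\HH_N$ \cite{MKL,ELM,MKW}. LB-series are the images under $F_f$ of elements of $\widehat{\mathcal{OF}}$, and the logarithmic ones are the images of $\widehat\A$. The map $\hat\alpha\star$ in \eqref{eq:rahm} is induced by the endomorphism of $\widehat\A$ that sends $\bullet$ to $\alpha$ \cite{Rahm}.

A commutative bialgebra $\Q$ \emph{cointeracts} with a bialgebra $(\HH,\Delta,\epsilon)$ if there is a coaction $\rho:\HH\to\Q\otimes\HH$ which is a morphism of unital algebras and satisfies
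\begin{align}\label{eq:coint}
(Id\otimes\epsilon)\rho=1_\Q\,\epsilon,\qquad (Id\otimes\Delta)\rho=m^{1,3}(\rho\otimes\rho)\Delta.
\end{align}
Here $m^{1,3}$ multiplies the first and third tensor factors.

\section{A substitution operad of planar trees with torsion}
\label{sec:operad}

We describe planar graphs by listing the children of each vertex from left to right.

\begin{definition}
An \emph{aromatic forest} $\gamma$ consists of a finite set $V(\gamma)$, divided into \emph{field vertices} $\bullet$ and \emph{torsion vertices} $\tv$, and of a word $w(v)$ in the alphabet $V(\gamma)$ for each $v\in V(\gamma)\sqcup\{*\}$. We require that:
\begin{enumerate}
\item each vertex occurs exactly once in exactly one of the words;
\item the word of a torsion vertex has at least two letters.
\end{enumerate}
The letters of $w(v)$ are the \emph{children} of $v$, and $v$ is their \emph{parent}. The children of $*$ are the \emph{roots}. The last two children of a torsion vertex are its \emph{arguments}. An \emph{aromatic tree} is an aromatic forest with exactly one root. We omit the word ``aromatic'' if every vertex descends from $*$.
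\end{definition}

A connected component that does not contain $*$ has a cycle and is called an aroma. Trees are written as $\bullet(\tau_1,\dots,\tau_k)$ or $\tv(\tau_1,\dots,\tau_k)$, and we abbreviate $\ell=\bullet(\bullet)$. Let $\T$ and $\F$ be the spans of trees and of forests, and let $\T^a$ and $\F^a$ be their aromatic versions. Forests are words of trees. So $\F$ has a concatenation product and a deshuffle coproduct $\Delta_\shuffle$, and $\mathcal{OF}\subset\F$ is spanned by the forests without torsion vertices.

The degree $|\gamma|$ is the number of field vertices. If there are $c$ torsion vertices and $r$ roots, counting letters gives $2c+r\leq c+|\gamma|$. Hence each degree contains finitely many aromatic forests, only $\emptyset$ has degree zero, and $\bullet$ is the only aromatic tree of degree one. We identify a coefficient map $\beta$ with the series
\begin{align*}
\sum_\gamma\frac{\beta(\gamma)}{\sigma(\gamma)}\,\gamma\in\widehat{\F^a},
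\end{align*}
where $\sigma(\gamma)$ is the number of automorphisms. It equals $1$ for forests.

All our operations are built from the following one. To \emph{distribute} a word $w$ over a set $Z$ of vertices means to sum over all maps from the letters of $w$ to $Z$. In the term of a given map, the subword of letters sent to $z$ is written in front of $w(z)$, for each $z\in Z$.

\begin{lemma}\label{lem:D}
Let $z\in Z$, and let $Z'$ be disjoint from $Z$. The following have the same result.
\begin{enumerate}
\item Distribute $w$ over $Z$, then remove $z$ and distribute its enlarged word over $Z'$.
\item Remove $z$ and distribute $w(z)$ over $Z'$, then distribute $w$ over $(Z\setminus\{z\})\cup Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map to $Z$ together with a map from its fibre over $z$ to $Z'$ is the same as a map to $(Z\setminus\{z\})\cup Z'$. In both cases a vertex of $Z'$ ends up with a subword of $w$, followed by a subword of $w(z)$, followed by its own word.
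\end{proof}

The Grossman--Larson product $\gamma\diamond\delta$ is obtained from the disjoint union by distributing the root word of $\gamma$ over $V(\delta)\sqcup\{*\}$. It is associative by Lemma \ref{lem:D} with $z=*$. For aromatic trees, the grafting $\tau\graft\tau'$ distributes the root of $\tau$ over $V(\tau')$.

\begin{definition}
Let $\delta$ be an aromatic forest, and let $\tau_v$ be an aromatic tree for each field vertex $v$ of $\delta$. The \emph{insertion} $(\tau_v)_v\circ\delta$ has as vertices those of the $\tau_v$ and the torsion vertices of $\delta$. In every word of $\delta$, replace each field vertex $v$ by the root of $\tau_v$. Keep the resulting words of $*$ and of the torsion vertices of $\delta$, and distribute $w(v)$ over $V(\tau_v)$ for each field vertex $v$.

For $\alpha\in\widehat{\T^a}$, let $\alpha\star\delta$ be the result of inserting $\alpha$ at every field vertex, expanded multilinearly. We extend this linearly to $\alpha\star\beta$ for $\beta\in\widehat{\F^a}$.
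\end{definition}

Only finitely many terms contribute to each degree, since $(\tau_v)_v\circ\delta$ has degree $\sum_v|\tau_v|$. None of these operations creates an aroma from inputs without aromas.

\begin{proposition}\label{prop:ins}
Let $\alpha,\alpha'\in\widehat{\T^a}$ and $\beta,\beta'\in\widehat{\F^a}$.
\begin{enumerate}
\item $\bullet\star\beta=\beta$, $\ \alpha\star\bullet=\alpha$ and $\alpha\star(\alpha'\star\beta)=(\alpha\star\alpha')\star\beta$.
\item $\alpha\star(\beta\diamond\beta')=(\alpha\star\beta)\diamond(\alpha\star\beta')$.
\item If $\alpha\in\widehat\T$, then $\alpha\star$ is a morphism for $\graft$ and $\tv(\cdot,\cdot)$ on $\widehat\T$, and for concatenation and $\Delta_\shuffle$ on $\widehat\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two unit identities are immediate. In $\alpha\star(\alpha'\star\delta)$, the word of a field vertex $v$ of $\delta$ is distributed over $V(\tau_v)$. Then the enlarged word of each field vertex $u$ of $\tau_v$ is distributed over the aromatic tree $\tau_u$ inserted there. By Lemma \ref{lem:D}, we may instead first form $(\tau_u)_u\circ\tau_v$ and then distribute $w(v)$ over all its vertices. This gives $(\alpha\star\alpha')\star\delta$.

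For $\gamma\diamond\delta$, insertion into $\gamma$ only renames the letters of its root word. Lemma \ref{lem:D}, applied at each field vertex of $\delta$, shows that distributing this word commutes with insertion into $\delta$. The same argument applies to $\graft$. Compatibility with $\tv(\cdot,\cdot)$ and concatenation holds because the words of torsion vertices and of $*$ are kept. A concatenation morphism that sends trees to series of trees commutes with $\Delta_\shuffle$.
\end{proof}

With labelled field vertices, the same argument shows that aromatic trees form an operad and aromatic forests a right module over it.

\begin{proposition}\label{prop:free}
The space $\T$ is the free algebra on $\bullet$ with two bilinear operations $\graft$ and $\tv(\cdot,\cdot)$. The algebra $(\F,\diamond)$ is the free associative algebra on $\T$, and $\Delta_\shuffle$ is a morphism for $\diamond$.
\end{proposition}

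\begin{proof}
A tree other than $\bullet$ is of exactly one of two kinds. Either it is $\tv(\tau,\tau')$, or its root has a first branch $\tau$ which is not an argument and whose removal leaves a tree $\tau'$. So the numbers $c_n$ of trees of degree $n$ satisfy $c_1=1$ and $c_n=2\sum_{0<i<n}c_ic_{n-i}$, as do the dimensions of the free algebra. A tree of the second kind equals $\tau\graft\tau'$ minus trees of the same degree whose root has fewer children. By induction $\bullet$ generates $\T$, and the first claim follows.

The product $\tau_1\diamond\dots\diamond\tau_k$ is $\tau_1\cdots\tau_k$ plus forests with fewer roots, which proves the second claim. Finally, $\tau\diamond\omega=\tau\omega+D_\tau\omega$, where $D_\tau$ is the derivation of concatenation extending $\tau\graft$. It maps $\T$ to $\T$, so it is a coderivation. Hence $\Delta_\shuffle(\tau\diamond\omega)=\Delta_\shuffle(\tau)\diamond\Delta_\shuffle(\omega)$, and trees generate $(\F,\diamond)$.
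\end{proof}

\section{Two cointeracting bialgebras}
\label{sec:coint}

We now dualize, as in \cite{Foissy,Rahm}. Let $\Q^a=\Sym(\T^a)$, with product $\centerdot$. Its characters are the coefficient maps $\alpha\in\widehat{\T^a}$, extended multiplicatively. Let $\HH^a$ be the space $\F^a$ with the coproduct defined by $(\beta\otimes\beta')\Delta(\gamma)=(\beta\diamond\beta')(\gamma)$. The coefficient $(\alpha\star\beta)(\gamma)$ is polynomial in $\alpha$ and linear in $\beta$. So there is a unique map $\rho:\HH^a\to\Q^a\otimes\HH^a$ with
\begin{align*}
(\alpha\otimes\beta)\rho(\gamma)=(\alpha\star\beta)(\gamma).
\end{align*}
Insertion preserves the number of roots, so $\rho(\T^a)\subset\Q^a\otimes\T^a$. We let $\Delta_\Q$ be the multiplicative extension of $\rho|_{\T^a}$.

The same construction without aromas gives $\Q=\Sym(\T)$ and $\HH=\F$. With the shuffle product, $\HH$ is the Hopf algebra dual to $(\F,\diamond,\Delta_\shuffle)$.

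Fix a geometry $\C$. By Proposition \ref{prop:free} there is a surjection $q:\T\to\A$ that fixes $\bullet$ and carries $\graft,\tv$ to $\graft,B$. It extends to a surjective Hopf algebra morphism $q:(\F,\diamond)\to U(\A)$. By transposition we regard
\begin{align*}
\Q_\C=\Sym(\A^*)\subset\Q,\qquad \HH_\C=U(\A)^*\subset\HH.
\end{align*}
For $a\in\widehat\A$, we write $a\star$ for the endomorphism of $\widehat\A$ that sends $\bullet$ to $a$, and also for its extension to $\widehat{U(\A)}$.

\begin{theorem}\label{thm:coint}
\begin{enumerate}
\item $(\Q^a,\centerdot,\Delta_\Q)$ is a bialgebra, and $\rho$ is a coaction on $\HH^a$ that satisfies \eqref{eq:coint}.
\item The bialgebras $\Q$ and $\HH$ cointeract.
\item For every geometry, $\Q_\C$ and $\HH_\C$ are sub-bialgebras that cointeract by the restriction of $\rho$, and
\begin{align}\label{eq:q}
q(\alpha\star\beta)=q(\alpha)\star q(\beta),\qquad \alpha\in\widehat\T,\ \beta\in\widehat\F.
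\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Characters separate the elements of a polynomial algebra over $\R$. So each identity may be tested on characters of $\Q^a$ and linear forms on $\HH^a$. Proposition \ref{prop:ins}(1) then says that $\Delta_\Q$ and $\rho$ are coassociative, with counit the character $\bullet$. Proposition \ref{prop:ins}(2) and $\alpha\star\emptyset=\emptyset$ give \eqref{eq:coint}. The same holds without aromas. In that case, the compatibility with $\Delta_\shuffle$ says that $\rho(\omega\shuffle\omega')=\rho(\omega)\rho(\omega')$, and $(\alpha\star\beta)(\emptyset)=\beta(\emptyset)$ says that $\rho$ is unital.

As functions of $\beta$, both sides of \eqref{eq:q} send $\bullet$ to $q(\alpha)$ and are morphisms for the two operations on $\T$. They therefore agree on $\T$. They are also morphisms for $\diamond$, so they agree on $\F$. By \eqref{eq:q}, a linear form in $q(\alpha\star\beta)$ is polynomial in $q(\alpha)$ and linear in $q(\beta)$. Hence $\rho(\HH_\C)\subset\Q_\C\otimes\HH_\C$ and $\Delta_\Q(\A^*)\subset\Q_\C\otimes\A^*$. Lastly, $\HH_\C$ is a sub-bialgebra because $q$ is a Hopf algebra morphism.
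\end{proof}

\begin{remark}\label{rem:rahm}
For locally Lie groups we have $\HH_\C=\HH_N$. The bialgebra $\Q_\C$ is that of \cite{Rahm}, where $\A$ is identified with its dual. By section \ref{ssec:LB}, the right side of \eqref{eq:q} is the product in \eqref{eq:rahm}. For locally Euclidean spaces, $\A$ is the free pre-Lie algebra and we obtain the pair of \cite{CEM}.
\end{remark}

\section{Substitution for arbitrary connections}
\label{sec:sub}

Let $(M,\nabla)$ be any manifold with connection, let $f\in\X(M)$, and let $\chi\in C^\infty(M)$. To each $v\in V(\gamma)\sqcup\{*\}$ with $k$ children we attach a tensor with $k$ covariant slots:
\begin{align*}
\nabla^kf\ \text{ to a field vertex},\qquad \nabla^{k-2}B\ \text{ to a torsion vertex},\qquad \nabla^k\chi\ \text{ to }*.
\end{align*}
We contract the vector index of the $i$-th child of $v$ with the $i$-th slot of $v$, and call the resulting function $F_f(\gamma)\chi$. Thus $F_f(\gamma)$ is a differential operator, and it is a vector field if $\gamma$ is an aromatic tree. For example, $F_f(\tv(\bullet,\bullet,\ell))=(\nabla_fB)(f,\nabla_ff)$, and a field vertex whose only child is itself contributes the factor $\operatorname{div}f$. Curvature needs no vertex of its own, because of the Ricci identity
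\begin{align}\label{eq:ricci}
\nabla^2f(X,Y)-\nabla^2f(Y,X)=R(X,Y)f+\nabla_{B(X,Y)}f.
\end{align}

\begin{definition}
The series with coefficients $\beta\in\widehat{\F^a}$ is
\begin{align*}
S(f,\beta)=\sum_\gamma\frac{\beta(\gamma)}{\sigma(\gamma)}F_f(\gamma).
\end{align*}
Identities between series are identities of formal power series in $h$, after replacing $f$ by $hf$.
\end{definition}

\begin{theorem}\label{thm:sub}
On every manifold with an affine connection, for all $\alpha\in\widehat{\T^a}$ and $\beta,\beta'\in\widehat{\F^a}$,
\begin{align*}
S(S(f,\alpha),\beta)=S(f,\alpha\star\beta),\qquad S(f,\beta)\circ S(f,\beta')=S(f,\beta\diamond\beta').
\end{align*}
If $M\in\C$ and $\beta\in\widehat\F$, then $S(f,\beta)=F_f(q(\beta))$.
\end{theorem}

\begin{proof}
Let $K$ be a tensor obtained by contractions from the tensors attached to a set $Z$ of vertices. The covariant derivative obeys the Leibniz rule and commutes with contractions. So $\nabla K$ is a sum over $z\in Z$, in which the tensor at $z$ is differentiated and the new slot is its first one. By iteration,
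\begin{align}\label{eq:leibniz}
\nabla^kK\ \text{ is obtained by distributing the word of $k$ new slots over }Z.
\end{align}

Put $g=S(f,\alpha)$ and expand $F_g(\delta)$ multilinearly. Each field vertex $v$ of $\delta$ then carries a tensor $\nabla^kF_f(\tau_v)$, with weight $\alpha(\tau_v)/\sigma(\tau_v)$. Apply \eqref{eq:leibniz} with $Z=V(\tau_v)$ at each $v$. The tensors at $*$ and at the torsion vertices of $\delta$ are unchanged. The result is $F_f((\tau_v)_v\circ\delta)$, and summation gives the first identity. The second is \eqref{eq:leibniz} for the function $K=F_f(\delta)\chi$ and $Z=V(\delta)\sqcup\{*\}$.

The case $k=1$ of \eqref{eq:leibniz} gives $F_f(\tau\graft\tau')=F_f(\tau)\graft F_f(\tau')$, and by definition $F_f(\tv(\tau,\tau'))=B(F_f(\tau),F_f(\tau'))$. The last statement now follows from Proposition \ref{prop:free} and the second identity.
\end{proof}

In \eqref{eq:rahm}, $\alpha$ may contain commutators of trees. The next result covers this case and identifies all aroma-free series that can be substituted. We call $\alpha\in\widehat\F$ \emph{logarithmic} if it is primitive for $\Delta_\shuffle$.

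\begin{corollary}\label{cor:log}
Let $\C$ be a geometry and let $\alpha,\beta\in\widehat\F$.
\begin{enumerate}
\item $S(f,\alpha)$ is a formal vector field for all $M\in\C$ and all $f$ if and only if $q(\alpha)\in\widehat\A$.
\item In this case choose $\alpha^\flat\in\widehat\T$ with $q(\alpha^\flat)=q(\alpha)$. A series $\eta\in\widehat\F$ satisfies $S(S(f,\alpha),\beta)=S(f,\eta)$ throughout $\C$ if and only if $q(\eta)=q(\alpha^\flat\star\beta)$.
\item If $\alpha$ is logarithmic, write $\alpha=\sum c_{\tau_1,\dots,\tau_k}\,\tau_1\diamond\dots\diamond\tau_k$. Then for every geometry we may take
\begin{align*}
\alpha^\flat=\sum\frac{c_{\tau_1,\dots,\tau_k}}{k}\,\jb{\tau_1}{\jb{\tau_2}{\dots\jb{\tau_{k-1}}{\tau_k}\dots}},
\end{align*}
where $\jb{x}{y}=x\graft y-y\graft x+\tv(x,y)$ on $\T$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), sufficiency is clear. For necessity take $f=\bullet$ on $G_N$, where a left-invariant operator that is a vector field lies in $\A^{(N)}$, and apply Lemma \ref{lem:model}. Statement (2) follows from Theorem \ref{thm:sub} and the same lemma. In (3), Proposition \ref{prop:free} shows that $\alpha$ is a Lie series in the free associative algebra $(\F,\diamond)$. By the Dynkin--Specht--Wever theorem \cite{Reutenauer}, the displayed sum equals $\alpha$ if its brackets are read as $\diamond$-commutators. Both readings have the same image under $q$.
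\end{proof}

\begin{example}\label{ex:sphere}
Let $\alpha=\bullet+\bullet\ell-\ell\bullet$ and $\beta=\ell$, both in $\mathcal{OF}$, and let $\nabla$ be torsion-free. A commutator of trees then acts as zero on functions. So $S(f,\alpha)=f$ and $S(S(f,\alpha),\beta)=\nabla_ff$. Formula \eqref{eq:rahm} predicts in degree four an additional commutator and the terms $\bullet(\bullet,\ell)-\bullet(\ell,\bullet)$. By \eqref{eq:ricci} these contribute $R(f,\nabla_ff)f$. On the round sphere this is non-zero wherever $f$ and $\nabla_ff$ are independent.
\end{example}

\section{Equivariant substitutions}
\label{sec:converse}

In this section we no longer assume that the substituted vector field is a series.

\begin{definition}
An \emph{equivariant map} on a geometry $\C$ is a family of maps $\Phi:\X(M)\to\X(M)$, $M\in\C$, such that every affine map relating $f$ to $f'$ also relates $\Phi(f)$ to $\Phi(f')$. An equivariant map \emph{on Lie groups} is defined in the same way, with $M$ ranging only over Lie groups and with only the maps $g\mapsto c\,\psi(g)$.

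We call $\Phi$ \emph{continuous} if the following holds. Let $W\subset\R\times\R^D$ be open. Let its slices $W_s$ carry connections in $\C$ and vector fields $X_s$, both smooth in $(s,y)\in W$. Then $\Phi(X_s)(y)$ is continuous in $(s,y)$.
\end{definition}

For $a\in\A_n$, the map $f\mapsto F_f(a)$ is equivariant and continuous. The main result of this section is that, to all orders, there are no other examples.

\begin{theorem}\label{thm:converse}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi$ is an equivariant map on one of the six classical geometries;
\item[(b)] $\Phi$ is an equivariant map on Lie groups, and $\A$ is the free post-Lie algebra;
\item[(c)] $\Phi$ is a continuous equivariant map on an arbitrary geometry.
\end{enumerate}
Then $\Phi(hf)$ is smooth in $h$, and there is a unique $a=\sum_na_n\in\widehat\A$ such that for all $M$, $f$ and $N$, at each point of $M$,
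\begin{align}\label{eq:expansion}
\Phi(hf)=\sum_{n=1}^Nh^nF_f(a_n)+O(h^{N+1}).
\end{align}
In case (b), the Taylor series of $\Phi$ is thus a logarithmic LB-series.
\end{theorem}

The proof takes up the next three subsections. We begin with the dependence on $f$.

\begin{lemma}\label{lem:smooth}
If $\Phi$ is equivariant and $f_c$, $c\in\R^k$, is a smooth family of vector fields on $M$, then $\Phi(f_c)$ is a smooth family.
\end{lemma}

\begin{proof}
The family defines a vector field $\tilde f(y,c)=(f_c(y),0)$ on $M\times\R^k$. The affine map $y\mapsto(y,c)$ relates $f_c$ to $\tilde f$. So $\Phi(f_c)$ is the restriction of the smooth field $\Phi(\tilde f)$.
\end{proof}

\subsection{From products to jets}

Let $O\subset\R^d$ be open, with a connection $\nabla_XY=DY(X)+\Gamma(X,Y)$ that belongs to $\C$. Fix $N$. Let $P$ be the space of $\R^d$-valued polynomials in $h$ of degree at most $N$, and put
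\begin{align*}
W=\{(s,y)\in\R\times P:\ y(js)\in O\text{ for }j=0,\dots,N\}.
\end{align*}
For a function $u(h)$ and $s\neq0$, let $I_s[u]\in P$ be the interpolation polynomial at the nodes $0,s,\dots,Ns$. Let $I_0[u]$ be the Taylor polynomial at $0$. If $u$ depends smoothly on parameters, then $I_s[u]$ is smooth in $s$ and the parameters. For $s\neq0$ this is Lagrange's formula. Near $s=0$ it follows from Newton's formula, since the $k$-th divided difference is an integral of $u^{(k)}(s\sum_jj\lambda_j)$ over the standard simplex.

Given a smooth family $X=(X_h)$ of vector fields on $O$, we define a vector field and Christoffel symbols on the slice $W_s$ by
\begin{align*}
X^s(y)=I_s\big[X_h(y(h))\big],\qquad \Gamma^s(y)(u,v)=I_s\big[\Gamma(y(h))(u(h),v(h))\big].
\end{align*}
Both are smooth on $W$. The slice $W_0$ is the bundle of $N$-jets of curves in $O$, a Weil bundle in the terminology of \cite{KMS}.

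\begin{lemma}\label{lem:lift}
Every $W_s$ belongs to $\C$, and $X\mapsto X^s$ preserves $\graft$ and $\jb{\cdot}{\cdot}$. If $\Phi$ is equivariant and $f\in\X(O)$, then for $s\neq0$
\begin{align}\label{eq:star}
\Phi\big((hf)^s\big)=\big(\Phi(hf)\big)^s.
\end{align}
\end{lemma}

\begin{proof}
For $s\neq0$, evaluation at the nodes is a linear isomorphism. It carries $W_s$ to $O^{N+1}$, $\Gamma^s$ to the product connection, and $X^s$ to the decoupled field $(X_0,X_s,\dots,X_{Ns})$. This proves the first two claims for $s\neq0$, and they extend to $s=0$ by continuity. The right side of \eqref{eq:star} is defined by Lemma \ref{lem:smooth}. Equality holds because the $N+1$ projections are affine.
\end{proof}

We now define the coefficients. Let $a^{(N)}\in\A^{(N)}$ be the value at $e$ of $\Phi(\bullet)$ on $G_N$. The projection $G_{N+1}\to G_N$ is affine and relates $\bullet$ to $\bullet$. So the $a^{(N)}$ are the truncations of a single $a\in\widehat\A$.

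In case (b) this needs a justification. By Lemma \ref{lem:model} and (K), $G_N$ is affinely isomorphic to the simply connected Lie group with Lie algebra $(\A^{(N)},B)$ and its canonical connection. We apply $\Phi$ through such an isomorphism. By equivariance the choice does not matter.

\begin{proposition}\label{prop:key}
If \eqref{eq:star} also holds for $s=0$, then \eqref{eq:expansion} holds on $O$. In case (b) we assume here that $O=GL_m$.
\end{proposition}

\begin{proof}
For $x\in\A_n$ put $\theta(x)=(h^nF_f(x))^0\in\X(W_0)$. By Lemma \ref{lem:lift}, $\theta$ is a morphism of framed Lie algebras. It vanishes in degrees above $N$, so it is defined on $\A^{(N)}$.

Each $\theta(x)$ is complete. Indeed, write $y=\sum y_ih^i$, so that $W_0=\{y_0\in O\}$. Every term of $\theta(x)$ contains a factor $h$. Hence along its flow $\dot y_0=0$, and $\dot y_i$ is a smooth function of $y_0,\dots,y_{i-1}$. The system is solved for all time by successive integrations.

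Let $p\in O$, viewed as a constant polynomial. By (P) there is a map $\varphi:G_N\to W_0$ with $\varphi(e)=p$ that relates each $x$ to $\theta(x)$. It relates $x\graft x'$ to $\theta(x)\graft\theta(x')$, so it is affine. It also relates $\bullet$ to $(hf)^0$. By \eqref{eq:star} and equivariance,
\begin{align*}
I_0\big[\Phi(hf)(p)\big]=\Phi\big((hf)^0\big)(p)=d\varphi_e\big(a^{(N)}\big)=\theta\big(a^{(N)}\big)(p)=\sum_{n=1}^Nh^nF_f(a_n)(p).
\end{align*}
This is \eqref{eq:expansion}. For $O=GL_m$, the slices $W_s$ are Lie groups with their canonical connections, as we check in Lemma \ref{lem:GL}. The projections are then homomorphisms and $\varphi$ has connected source, so the argument is valid in case (b).
\end{proof}

\subsection{Automatic continuity}

The right side of \eqref{eq:star} is smooth on $W$. To obtain \eqref{eq:star} at $s=0$, it is therefore enough to show that $\Phi(X^s)$ is continuous on $W$ for $X=hf$. We do so by embedding all slices in one manifold.

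\begin{lemma}\label{lem:total}
For the general, torsion-free, flat and locally Euclidean geometries, every point has a chart $O$ for which $\Phi(X^s)$ is smooth on $W$.
\end{lemma}

\begin{proof}
It suffices to give $W$ a connection in $\C$ for which the inclusions of the slices are affine. Then $\Phi(X^s)$ is the restriction of $\Phi$ applied to the field $(0,X^s)$ on $W$.

Take the Christoffel symbols $((\lambda,u),(\mu,v))\mapsto(0,\Gamma^s(y)(u,v))$. They are symmetric if $\Gamma$ is symmetric, and they vanish if $\Gamma$ vanishes. This settles all cases but the flat one, using an affine chart in the Euclidean case.

In the flat case, choose $O$ with a parallel frame $(E_i)$. The fields $(h^kE_i)^s$, $0\leq k\leq N$, form a frame of $W_s$. This follows from the Vandermonde determinant for $s\neq0$ and from triangularity for $s=0$. They are parallel by Lemma \ref{lem:lift}. Give $W$ the flat connection for which these fields and $\partial_s$ are parallel.
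\end{proof}

The group $GL_m$ is open in the matrix algebra $\operatorname{Mat}_m$. Its canonical connection and its symmetric connection are given by
\begin{align}\label{eq:GL}
\Gamma(y)(u,v)=-uy^{-1}v\qquad\text{and}\qquad\Gamma(y)(u,v)=-\tfrac12\big(uy^{-1}v+vy^{-1}u\big).
\end{align}

\begin{lemma}\label{lem:GL}
Let $O=GL_m$ with one of the connections \eqref{eq:GL}. Each $W_s$ is the group of units of an algebra, with the connection given by the same formula. Moreover $\Phi(X^s)$ is smooth on $W$ in case (b), and in case (a) for locally Lie groups and locally symmetric spaces.
\end{lemma}

\begin{proof}
Put $L_s=\R[h]/\prod_{j=0}^N(h-js)$ and identify $P$ with $\operatorname{Mat}_m\otimes L_s$. For this product $I_s$ is multiplicative, which proves the first claim. The action on $\R^m\otimes L_s$, in the basis $1,h,\dots,h^N$ of $L_s$, gives injective unital algebra morphisms
\begin{align*}
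\iota_s:\operatorname{Mat}_m\otimes L_s\to\operatorname{Mat}_{m(N+1)}
\end{align*}
that depend polynomially on $s$. Their restrictions $W_s\to GL_{m(N+1)}$ are homomorphisms, and they are affine by \eqref{eq:GL}.

The map $(s,y)\mapsto(s,\iota_sy)$ identifies $\R\times P$ with a vector subbundle of $\R\times\operatorname{Mat}_{m(N+1)}$. An element $y$ is a unit exactly when $\iota_sy$ is invertible. So $W$ is embedded as a closed submanifold of $\R\times GL_{m(N+1)}$. The matrix-valued function $\iota_s(X^s(y))$ therefore extends to a smooth family $\tilde X_s$ of vector fields on $GL_{m(N+1)}$. By equivariance $\Phi(X^s)$ is the restriction of $\Phi(\tilde X_s)$, which is smooth by Lemma \ref{lem:smooth}.
\end{proof}

\subsection{Automatic locality}

On a geometry, $\Phi$ is local because inclusions of open sets are affine. These inclusions are not available in case (b), and we use diagonal embeddings instead.

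\begin{lemma}\label{lem:local}
Let $\Theta$ be an equivariant map on Lie groups with $\Theta(cf)=c^n\Theta(f)$ for all $c\in\R$. If $u\in\X(G)$ vanishes near $e$, then $\Theta(f+u)(e)=\Theta(f)(e)$.
\end{lemma}

\begin{proof}
Let $k=n+1$, and let $f_i\in\X(G^k)$ be the field $f$ acting on the $i$-th factor. Choose a function $\kappa$ on $G$ with $\kappa(e)=0$ and $\kappa=1$ on the support of $u$. In the left trivialization, define $Y\in\X(G^k)$ by
\begin{align*}
Y(x_1,\dots,x_k)=\kappa(x_1)\cdots\kappa(x_k)\,\big(u(x_1),\dots,u(x_1)\big).
\end{align*}
The diagonal map relates $u$ to $Y$, and $Y$ vanishes on each subgroup $H_i=\{x_i=e\}$.

The function $\Theta(\sum c_if_i+c_0Y)(e)$ of $(c_0,\dots,c_k)$ is smooth by Lemma \ref{lem:smooth} and homogeneous of degree $n$, so it is a polynomial. Hence
\begin{align*}
\Lambda(c_1,\dots,c_k)=\Theta\Big(\sum c_if_i+Y\Big)(e)-\Theta\Big(\sum c_if_i\Big)(e)
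\end{align*}
is a polynomial of degree at most $n$. If $c_i=0$, the two fields are tangent to $H_i$ and agree on it, so $\Lambda=0$ by equivariance. Thus $c_1\cdots c_k$ divides $\Lambda$, and $k>n$ forces $\Lambda=0$. For $c_1=\dots=c_k=1$, the diagonal map relates $f+u$ and $f$ to the two fields, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Smoothness in $h$ is Lemma \ref{lem:smooth}, and uniqueness follows from Lemma \ref{lem:model}. In case (c), continuity gives \eqref{eq:star} at $s=0$ in every chart, and Proposition \ref{prop:key} applies. In case (a), Lemma \ref{lem:total} does the same for four of the geometries.

For the other two, Lemma \ref{lem:GL} and Proposition \ref{prop:key} give \eqref{eq:expansion} on every $GL_m$. Both sides of \eqref{eq:expansion} are equivariant, and vector fields extend locally from submanifolds. So it suffices to embed a neighbourhood of each point $p$ affinely in some $GL_m$. If $R=0$ and $\nabla T=0$, embed the Lie algebra $(T_pM,B)$ in $\mathfrak{gl}_m$ by Ado's theorem and apply (K). If $T=0$ and $\nabla R=0$, then $(T_pM,-4R)$ is a Lie triple system. It embeds in a finite-dimensional Lie algebra, hence in some $\mathfrak{gl}_m$, with $R(x,y)z=-\frac14[[x,y],z]$. Near the identity, its exponential is a totally geodesic submanifold for the symmetric connection, with this curvature \cite{Loos}. Again (K) applies.

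In case (b), we likewise have \eqref{eq:expansion} on every $GL_m$. Put $a_0=0$ and
\begin{align*}
\Theta(f)=\frac1{n!}\,\partial_h^n\Phi(hf)\big|_{h=0}-F_f(a_n).
\end{align*}
This map is equivariant, homogeneous of degree $n$, and zero on every $GL_m$. We must show that $\Theta(f)(p)=0$ on any Lie group $G$. Translating, and pulling back to the universal cover of the identity component, we may assume that $p=e$ and that $G$ is connected and simply connected. Ado's theorem gives a homomorphism $\psi:G\to GL_m$ which is an immersion. Let $\mathfrak g$ be the Lie algebra of $G$. Choose $\xi:GL_m\to\mathfrak g$ such that $\xi\circ\psi$ is the left trivialization of $f$ near $e$, and let $f'\in\X(G)$ have left trivialization $\xi\circ\psi$ everywhere. Then $\psi$ relates $f'$ to the field $y\mapsto y\,d\psi_e(\xi(y))$, so $\Theta(f')(e)=0$. Lemma \ref{lem:local} now gives $\Theta(f)(e)=0$.
\end{proof}

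\subsection{Sharpness and consequences}

\begin{proposition}\label{prop:sharp}
Continuity cannot be omitted in Theorem \ref{thm:converse}(c).
\end{proposition}

\begin{proof}
Take the geometry defined by $R=0$, $\nabla T=0$ and $B(B(x,y),B(z,w))=0$. Each tangent space is a Lie algebra $\mathfrak g$ under $B$, with abelian derived algebra $\mathfrak g'$. The operators $B(x,\cdot)$ commute on $\mathfrak g'$, so their semisimple parts $D_x$ depend linearly on $x$. The tensor $D_xB(y,z)$ is invariant under parallel transport and is therefore smooth.

The differential of an affine map is a Lie algebra morphism, and a linear map that intertwines two operators also intertwines their semisimple parts. Hence
\begin{align*}
\Phi(f)=D_fB(f,\nabla_ff)
\end{align*}
is equivariant, and it is homogeneous of degree four. On $G_N$ the bracket $B$ is nilpotent, so $\Phi=0$ there. By Lemma \ref{lem:model}, an expansion \eqref{eq:expansion} would have $a=0$. But take a Lie group whose Lie algebra has a basis with $[e_1,e_2]=e_2$, and a field with $f(e)=e_1$ and $\nabla_ff(e)=e_2$. Then $\Phi(f)(e)=e_2\neq0$.
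\end{proof}

We do not know whether continuity is automatic for the geometry $\nabla T=\nabla R=0$ of reductive homogeneous spaces.

An \emph{equivariant method} assigns to each $f$ a smooth map $(h,p)\mapsto\Psi^f_h(p)$, defined near $\{0\}\times M$, with $\Psi_0^f=Id$. We require, as germs at $h=0$, that $\Psi^{cf}_h=\Psi^f_{ch}$, and that $\varphi\circ\Psi^f_h=\Psi^{f'}_h\circ\varphi$ whenever an affine map $\varphi$ relates $f$ to $f'$. Its \emph{series} is the operator that sends $\chi$ to the Taylor series in $h$ of $\chi\circ\Psi^f_h$. A \emph{formal modification} is a series $\sum_{n\geq1}h^n\Phi_n$ of equivariant maps, with $\Phi_n$ homogeneous of degree $n$.

\begin{corollary}\label{cor:main}
Consider a classical geometry, or Lie groups.
\begin{enumerate}
\item Formal modifications correspond bijectively to the characters $a\in\widehat\A$ of $\Q_\C$. Substituting $a$ into $a'$ gives $a\star a'$, and $a$ is invertible if and only if $a_1\neq0$.
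\item The series of an equivariant method is $F_{hf}(\beta)$ for a unique character $\beta$ of $\HH_\C$. Substituting $a$ into it gives $F_{hf}(a\star\beta)$.
\item The method is formally the exact flow of a unique formal modification. If $\beta_1\neq0$, there is also a unique formal modification whose substitution turns the method into the exact flow of $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
For homogeneous $\Phi_n$, the expansion \eqref{eq:expansion} is an exact equality with a single term. This gives the bijection. The substitution rules in (1) and (2) are Theorem \ref{thm:sub} and \eqref{eq:q}. On degree $n$, the map $a\star$ is multiplication by $a(\bullet)^n$ plus terms of higher degree, which gives the criterion for invertibility.

The series of a method is an automorphism of the algebra $C^\infty(M)[[h]]$ that is the identity modulo $h$. Its logarithm is a derivation, hence a formal vector field $\sum h^n\Phi_n(f)$. The two conditions on $\Psi$ show that $\Phi_n$ is homogeneous of degree $n$ and equivariant. By (1) the logarithm is $F_{hf}(b)$ with $b\in\widehat\A$, so $\beta=\exp(b)$ is group-like. It is unique by Lemma \ref{lem:model}. Finally $a\star\beta=\exp(a\star b)$, which equals $\exp(\bullet)$ exactly when $a$ is the inverse of $b$.
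\end{proof}

\begin{example}
The geodesic Euler method $\Psi_h^f(p)=\exp_p(hf(p))$ has series $\sum_n\bullet^n/n!$, with powers taken for concatenation. Its $\diamond$-logarithm begins with
\begin{align*}
\bullet-\tfrac12\ell+\tfrac13\bullet\!(\ell)+\tfrac1{12}\bullet\!(\bullet,\bullet)+\tfrac1{12}(\ell\bullet-\bullet\ell),
\end{align*}
and $q(\ell\bullet-\bullet\ell)=q(\tv(\ell,\bullet))$. For any connection, the modified vector field is therefore
\begin{align*}
hf-\frac{h^2}2\nabla_ff+\frac{h^3}{12}\Big(4\nabla_{\nabla_ff}f+\nabla^2f(f,f)+T(f,\nabla_ff)\Big)+O(h^4).
\end{align*}
\end{example}

\section{A coaction of forest contractions with torsion}
\label{sec:contr}

It remains to compute $\rho$. We adapt the admissible partitions of \cite{Rahm}. The second condition below is Rahm's planarity condition, extended to torsion vertices. Blocks with several adjacent roots, which represent Lie brackets in \cite{Rahm}, are no longer needed.

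\begin{definition}
An \emph{admissible partition} $\pi$ of an aromatic forest $\gamma$ is a set of disjoint blocks $b\subset V(\gamma)$ that together contain all field vertices, with a chosen vertex $r_b$ in each block. The other vertices of a block are called \emph{inner}. We require that:
\begin{enumerate}
\item the parent of an inner vertex lies in the same block;
\item for each $v$ in a block, the inner letters of $w(v)$ form a final segment, which contains the arguments if $v$ is a torsion vertex.
\end{enumerate}
\end{definition}

Erasing the letters that are not inner makes each block $b$ into an aromatic tree $\gamma_b$ with root $r_b$. The contraction $\gamma/\pi$ has one field vertex for each block, which we identify with $r_b$, and it retains the torsion vertices outside the blocks. These torsion vertices and $*$ keep their words. The word of a block $b$ is the shuffle product of the initial segments erased from the words $w(v)$, $v\in b$. Expanding the shuffles makes $\gamma/\pi$ a sum of aromatic forests.

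\begin{theorem}\label{thm:formula}
For every aromatic forest $\gamma$,
\begin{align*}
\rho(\gamma)=\sum_{\pi\text{ admissible}}\Big(\prod_{b\in\pi}\gamma_b\Big)\otimes\gamma/\pi,
\qquad
(\alpha\star\beta)(\gamma)=\sum_{\pi\text{ admissible}}\beta(\gamma/\pi)\prod_{b\in\pi}\alpha(\gamma_b).
\end{align*}
\end{theorem}

\begin{proof}
The two formulas are equivalent. Summing over isomorphism classes with weight $1/\sigma$ is the same as summing over structures on $\{1,\dots,m\}$ with weight $1/m!$. Call an \emph{insertion datum} on $\{1,\dots,m\}$ a choice of:
\begin{itemize}
\item disjoint subsets $b$, each carrying an aromatic tree $\tau_b$;
\item an aromatic forest $\delta$ whose field vertices are these subsets and whose torsion vertices are the remaining labels;
\item for each $b$, a map from the children of $b$ in $\delta$ to $V(\tau_b)$.
\end{itemize}
Consider the terms of $\alpha\star\beta$ in which $\delta$ has $n$ field vertices and $c$ torsion vertices, and the inserted trees have $m_1,\dots,m_n$ vertices. In labelled form they have weight $1/(n!\,c!\,m_1!\cdots m_n!)$. There are $m!/(c!\,m_1!\cdots m_n!)$ ways to assign the $m=c+\sum m_i$ labels, and the factor $1/n!$ accounts for forgetting the order of the subsets. Hence $\alpha\star\beta$ is the sum, over all $m$ and all insertion data, of the resulting aromatic forest with weight $\beta(\delta)\prod_b\alpha(\tau_b)/m!$.

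An insertion datum with result $\gamma$ defines an admissible partition of $\gamma$ with $\gamma_b=\tau_b$, because distributed letters are written in front. The word of $b$ in $\delta$ is a shuffle of the subwords that were distributed, so $\delta$ is a term of $\gamma/\pi$. Conversely, $\gamma$, an admissible partition $\pi$ and a choice of one shuffle for each block determine the $\tau_b$ and $\delta$. The distributing maps are then given by the parents in $\gamma$. These constructions are inverse to each other, which proves the formula.
\end{proof}

\begin{example}
The tree $\gamma=\tv(\bullet,\bullet,\ell)$ represents $(\nabla_fB)(f,\nabla_ff)$ and has no counterpart in LB-series. It has six admissible partitions, which give
\begin{align*}
\rho(\gamma)={}&\bullet\centerdot\bullet\centerdot\bullet\centerdot\bullet\otimes\gamma
+\bullet\centerdot\bullet\centerdot\ell\otimes\tv(\bullet,\bullet,\bullet)
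+2\,\tv(\bullet,\bullet)\centerdot\bullet\centerdot\bullet\otimes\bullet(\bullet,\bullet)\\
&+\tv(\bullet,\bullet,\bullet)\centerdot\bullet\otimes\ell
+\tv(\bullet,\ell)\centerdot\bullet\otimes\ell
+\gamma\otimes\bullet.
\end{align*}
The torsion vertex lies outside the blocks in the first two terms.

For an example with aromas, let $\lambda$ and $\mu$ be the cycles of one and of two field vertices. They represent $\operatorname{div}f$ and $\operatorname{tr}(\nabla f\circ\nabla f)$. Either vertex of $\mu$ can serve as the root of a single block, so
\begin{align*}
\rho(\mu)=\bullet\centerdot\bullet\otimes\mu+2\,\ell\otimes\lambda.
\end{align*}
Since $\sigma(\mu)=2$, this agrees with the coefficient $1$ of $\operatorname{tr}(\nabla f\circ\nabla f)$ in $\operatorname{div}(\nabla_ff)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AEMM} M.~J.~H.~Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon and H.~Munthe-Kaas, Algebraic aspects of connections: from torsion, curvature, and post-Lie algebras to Gavrilov's double exponential and special polynomials, arXiv:2205.04381.

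\bibitem{Bogfjellmo} G.~Bogfjellmo, Algebraic structure of aromatic B-series, \emph{J. Comput. Dyn.} 6 (2019).

\bibitem{BL} E.~Bronasco and A.~Laurent, Hopf algebra structures for the backward error analysis of ergodic stochastic differential equations, arXiv preprint (2024).

\bibitem{BMV} A.~Busnot Laurent, H.~Munthe-Kaas and Venkatesh G.~S., The free tracial post-Lie-Rinehart algebra of planar aromatic trees for the design of divergence-free Lie-group methods, arXiv:2603.28437.

\bibitem{CEM} D.~Calaque, K.~Ebrahimi-Fard and D.~Manchon, Two interacting Hopf algebras of trees: a Hopf-algebraic approach to composition and substitution of B-series, \emph{Adv. Appl. Math.} 47 (2011).

\bibitem{CHV} P.~Chartier, E.~Hairer and G.~Vilmart, Algebraic structures of B-series, \emph{Found. Comput. Math.} 10 (2010).

\bibitem{ELM} K.~Ebrahimi-Fard, A.~Lundervold and H.~Munthe-Kaas, On the Lie enveloping algebra of a post-Lie algebra, \emph{J. Lie Theory} 25 (2015), 1139--1165.

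\bibitem{FMK} G.~Fl{\o}ystad and H.~Munthe-Kaas, Pre- and post-Lie algebras: the algebro-geometric view, arXiv:1704.06171.

\bibitem{Foissy} L.~Foissy, Algebraic structures associated to operads, arXiv preprint (2017).

\bibitem{Gavrilov} A.~V.~Gavrilov, Algebraic properties of covariant derivative and composition of exponential maps, \emph{Siberian Adv. Math.} 16 (2006).

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{KMS} I.~Kol\'a\v{r}, P.~W.~Michor and J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{LaMK} A.~Laurent and H.~Munthe-Kaas, The universal equivariance properties of exotic aromatic B-series, arXiv:2305.10993.

\bibitem{Loos} O.~Loos, \emph{Symmetric Spaces I: General Theory}, Benjamin, 1969.

\bibitem{LMK} A.~Lundervold and H.~Munthe-Kaas, Backward error analysis and the substitution law for Lie group integrators, \emph{Found. Comput. Math.} 13 (2013).

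\bibitem{Markl} M.~Markl, Natural differential operators and graph complexes, arXiv:math/0612183.

\bibitem{MMMV} R.~I.~McLachlan, K.~Modin, H.~Munthe-Kaas and O.~Verdier, B-series methods are exactly the affine equivariant methods, \emph{Numer. Math.} 133 (2016), 599--622.

\bibitem{MKL} H.~Munthe-Kaas and A.~Lundervold, On post-Lie algebras, Lie--Butcher series and moving frames, \emph{Found. Comput. Math.} 13 (2013).

\bibitem{MKS} H.~Munthe-Kaas and J.~Stava, Lie admissible triple algebras: the connection algebra of symmetric spaces, \emph{SIGMA} 20 (2024), 068.

\bibitem{MKV} H.~Munthe-Kaas and O.~Verdier, Aromatic Butcher series, \emph{Found. Comput. Math.} 16 (2016), 183--215.

\bibitem{MKW} H.~Munthe-Kaas and W.~Wright, On the Hopf algebraic structure of Lie group integrators, \emph{Found. Comput. Math.} 8 (2008).

\bibitem{Palais} R.~S.~Palais, A global formulation of the Lie theory of transformation groups, \emph{Mem. Amer. Math. Soc.} 22 (1957).

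\bibitem{Rahm} L.~Rahm, An operadic approach to substitution in Lie--Butcher series, arXiv:2103.10893.

\bibitem{Rahm26} L.~Rahm, The universal post-Lie-Rinehart algebra of planar aromatic trees, arXiv:2601.18528.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
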